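\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\blowup}{\overline{\C P^2}}

\title{Einstein metrics and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kotschick's theorem that infinitely many
simply connected topological $4$--manifolds, all satisfying the strict
Hitchin--Thorpe inequality, carry one smooth structure with an Einstein
metric and another without. The examples come from two explicit
families of complete intersections in products of projective lines.
The proof needs no theorem on the geography of surfaces and no
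estimate for the Weyl curvature.
\end{abstract}

The Euler characteristic $e$ and the signature $\sigma$ of a closed
oriented Einstein $4$--manifold $X$ are constrained by the
Hitchin--Thorpe inequality~\cite{HT}
\begin{equation}\label{eq:HT}
e(X)\geq\frac{3}{2}\vert\sigma(X)\vert\ .
\end{equation}
LeBrun~\cite{L96} found simply connected manifolds which
satisfy~\eqref{eq:HT} strictly and yet have no Einstein metric.
Kotschick~\cite{K} then showed that infinitely many such manifolds are
homeomorphic to Einstein manifolds, so that the obstruction lies in the
smooth structure. This note gives a simpler proof of his result, which
is Theorem~\ref{t:main} below.

We keep Kotschick's plan. One blows up a complex surface $Y$ often
enough to rule out Einstein metrics, and arranges for the result to be
homeomorphic to a K\"ahler--Einstein surface $Z$. These two demands
pull against each other. Blowing up lowers $c_1^2=2e+3\sigma$ and
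preserves $\chi=\frac14(e+\sigma)$. The obstruction of~\cite{L96}
applies only when two thirds of $c_1^2(Y)$ have been lost, whereas $Z$
obeys the Noether inequality $c_1^2\geq 2\chi-6$. So $Y$ must be
simply connected with $c_1^2/\chi$ about $6$ or more, and
hypersurfaces in $\C P^3$ fall just short.

The earlier proofs known to me overcome this in one of two ways.
Kotschick obtains $Y$ from Persson's existence theorem~\cite{P} for
simply connected surfaces with prescribed Chern numbers, or from its
extensions by Xiao and Chen. LeBrun~\cite{L98,L00,L01} instead
strengthens the obstruction until it applies to hypersurfaces, by
deriving lower bounds for the self-dual Weyl curvature from the
Seiberg--Witten equations. The stronger results of Braungardt and
Kotschick~\cite{BK} use both these bounds and further work on
geography.

We shall see that neither is needed. We take $Y$ to be the intersection
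of two hypersurfaces of multidegrees $(n,n,1,1)$ and $(1,1,n,n)$ in
$(\C P^1)^4$, and $Z$ to be a hypersurface of multidegree
$(2,3,\frac12n^4+1)$ in $(\C P^1)^3$, where $n\geq6$ is even. Both are
simply connected by the Lefschetz theorem, and their characteristic
numbers take a few lines to compute. The original scalar curvature
obstruction then suffices, and we include its proof. Beyond textbook
material we quote three results, each of which the earlier proofs also
use: Witten's non-vanishing theorem, the Aubin--Yau theorem and
Freedman's classification.

\section{Blowups as obstructions}

Our $4$--manifolds are closed, connected, smooth and oriented, and
complex surfaces carry the complex orientation. We write $s$ for the
scalar curvature of a metric and $W_+$ for its self-dual Weyl tensor.
For an Einstein metric the Gauss--Bonnet and signature formulae
give~\cite{Besse,HT}
\begin{equation}\label{eq:GB}
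c_1^2(X)=2e(X)+3\sigma(X)
=\frac{1}{4\pi^2}\int_X\Big(\frac{s^2}{24}+2|W_+|^2\Big)
\geq\frac{1}{96\pi^2}\int_X s^2\ .
\end{equation}

From gauge theory we use only the following consequence of the
non-vanishing of the Seiberg--Witten invariant of a K\"ahler surface.

\begin{prop}[\cite{W}, see also \cite{T}]\label{p:SW}
Let $X$ be a smooth complex projective surface with $b_2^+>1$. For
every Riemannian metric on $X$, the Seiberg--Witten equations for the
canonical $\Spc$--structure have a solution $(A,\phi)$.
\end{prop}

Here $A$ is a unitary connection on the anticanonical bundle, so that
$\frac{i}{2\pi}F_A$ represents $c_1(X)$, and $\phi$ is a positive
spinor. In the usual normalisation, as in~\cite{L00}, the equations and
the Weitzenb\"ock formula for the Dirac operator yield
\begin{equation}\label{eq:SW}
|F_A^+|^2=\tfrac18|\phi|^4\ ,\qquad
4\nabla_A^*\nabla_A\phi+s\phi+|\phi|^2\phi=0\ .
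\end{equation}

\begin{thm}[LeBrun~\cite{L96}]\label{t:obstruction}
Let $Y$ be a smooth complex projective surface with $b_2^+>1$, and let
$\pi\colon X\to Y$ be its blowup at finitely many distinct points. If
$X$ carries an Einstein metric, then $c_1^2(Y)\leq 3c_1^2(X)$.
\end{thm}

\begin{proof}
Let $g$ be any Einstein metric on $X$. For $a\in H^2(X,\R)$, let
$\|a\|_g$ be the $L^2$--norm of the self-dual part of the harmonic
representative of $a$. This is a seminorm with $a^2\leq\|a\|_g^2$.
Since exact forms are orthogonal to harmonic ones, we also have
$\|a\|_g^2\leq\int_X|\omega^+|^2$ for every closed form $\omega$
representing $a$.

Take the solution given by Proposition~\ref{p:SW}. Pairing the second
identity in~\eqref{eq:SW} with $\phi$ and integrating, we find
$\int|\phi|^4\leq-\int s|\phi|^2$. Hence $\int|\phi|^4\leq\int s^2$ by
the Cauchy--Schwarz inequality. With~\eqref{eq:GB} this gives
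\begin{equation}\label{eq:bound}
\|c_1(X)\|_g^2\leq\frac{1}{4\pi^2}\int_X|F_A^+|^2
\leq\frac{1}{32\pi^2}\int_X s^2\leq 3c_1^2(X)\ .
\end{equation}

Write $c_1(X)=c-E$, where $c=\pi^*c_1(Y)$ and $E$ is dual to the sum of
the exceptional curves. There is an orientation-preserving
diffeomorphism $f$ of $X$ with $f^*c=c$ and $f^*E=-E$. To construct it,
choose a smooth path $R\colon[0,1]\to SO(4)$ equal to complex
conjugation on $\C^2$ near $0$ and to the identity near $1$. Apply
$z\mapsto R(|z|)z$ in disjoint holomorphic coordinate unit balls
centred at the points to be blown up, and extend by the identity. This
diffeomorphism of $Y$ is homotopic to the identity. It lifts to $X$,
and the lift $f$ reverses the orientation of each exceptional curve.

Now apply~\eqref{eq:bound} to the Einstein metrics $g$ and
$(f^{-1})^*g$. We obtain $\|c-E\|_g^2\leq3c_1^2(X)$ and
$\|c+E\|_g^2\leq3c_1^2(X)$. By the triangle inequality the midpoint $c$
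of these two classes obeys the same bound, and so
$c_1^2(Y)=c^2\leq\|c\|_g^2\leq3c_1^2(X)$.
\end{proof}

Nothing in this section is new. The use of reflections in the
exceptional classes is LeBrun's~\cite{L96,L00}, as is the formulation
in terms of convexity~\cite{L09}.

\section{Homeomorphic pairs from complete intersections}

Let $x_1,\ldots,x_r$ be the divisor classes on $V=(\C P^1)^r$ pulled
back from a point in each factor. They satisfy $x_l^2=0$ and
$x_1\cdots x_r=1$. The following standard computation provides all the
surfaces we need.

\begin{prop}\label{p:ci}
Let $D_1,\ldots,D_{r-2}$ be linear combinations of $x_1,\ldots,x_r$
with strictly positive integer coefficients. Then general hypersurfaces
in these classes meet in a smooth, connected and simply connected
surface $S$. Its canonical class is the restriction of
$K=\sum_j D_j-2\sum_l x_l$, and
\[
c_1^2(S)=K^2\,D_1\cdots D_{r-2}\ ,\qquad
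\sigma(S)=-\frac13\Big(\sum_j D_j^2\Big)D_1\cdots D_{r-2}\ .
\]
\end{prop}

\begin{proof}
Each $D_j$ is very ample. By Bertini's theorem the successive
intersections are transverse, and by the Lefschetz hyperplane
theorem~\cite[\S7]{M} they are connected and simply connected, as $V$
is. The normal bundle of $S$ is $\bigoplus_j\cO(D_j)|_S$, so adjunction
gives the canonical class. Since $p_1(V)=\sum_l(2x_l)^2=0$, the class
$p_1(S)$ is the restriction of $-\sum_jD_j^2$. The signature theorem
$\sigma=\frac13p_1$ completes the proof.
\end{proof}

We can now prove Kotschick's theorem.

\begin{thm}[{\cite[Theorem 1.3]{K}}]\label{t:main}
There exist simply connected closed oriented smooth $4$--manifolds
$X_i$ and $Z_i$, for $i=1,2,3,\ldots$, with the following properties:
\begin{itemize}
\item[\rm 1)] $X_i$ and $Z_i$ are homeomorphic,
\item[\rm 2)] the $X_i$ have pairwise distinct homotopy types,
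\item[\rm 3)] there is an Einstein metric on $Z_i$, and none on $X_i$,
\item[\rm 4)] $e(X_i)>\frac32\vert\sigma(X_i)\vert$.
\end{itemize}
\end{thm}

\begin{proof}
Put $n=2i+4$ and $m=\frac12n^4+1$.

Let $Z_i\subset(\C P^1)^3$ be a general hypersurface in the class
$D=2x_1+3x_2+mx_3$. Then $K=x_2+(m-2)x_3$, so that $K^2D=4(m-2)$, while
$D^3=36m$. By Proposition~\ref{p:ci}, $Z_i$ is simply connected with
\begin{equation}\label{eq:Z}
c_1^2(Z_i)=2n^4-4\ ,\qquad\sigma(Z_i)=-6n^4-12\ .
\end{equation}
If $[z_0:z_1]$ are coordinates on the first factor, the equation of
$Z_i$ is
\[
f_0z_0^2+f_1z_0z_1+f_2z_1^2=0\ ,
\]
where the $f_j$ are general forms of bidegree $(3,m)$ on the other two
factors. Three such forms have no common zero, so the projection
$Z_i\to\C P^1\times\C P^1$ is finite. The canonical bundle is the
pullback of the ample bundle $\cO(1,m-2)$ under this finite map, and is
thus ample. By the theorem of Aubin~\cite{A} and Yau~\cite{Y}, a
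compact complex manifold with ample canonical bundle has a
K\"ahler--Einstein metric. So $Z_i$ has an Einstein metric.

On $(\C P^1)^4$ put $u=x_1+x_2$ and $v=x_3+x_4$, so that $u^3=v^3=0$
and $u^2v^2=4$. Let $Y_i$ be the intersection of general hypersurfaces
in the classes $D_1=nu+v$ and $D_2=u+nv$. Then $K=(n-1)(u+v)$, and
\begin{align*}
D_1D_2&=n(u^2+v^2)+(n^2+1)uv\ ,\\
K^2&=(n-1)^2(u^2+v^2+2uv)\ ,\\
D_1^2+D_2^2&=(n^2+1)(u^2+v^2)+4n\,uv\ .
\end{align*}
Multiplying the first line by the second gives $8(n-1)^2(n^2+n+1)$, and
multiplying it by the third gives $24n(n^2+1)$. By
Proposition~\ref{p:ci}, $Y_i$ is simply connected with
\begin{equation}\label{eq:Y}
c_1^2(Y_i)=8(n^4-n^3-n+1)\ ,\qquad\sigma(Y_i)=-8(n^3+n)\ .
\end{equation}

Comparing~\eqref{eq:Z} with~\eqref{eq:Y}, we see that $c_1^2-\sigma$
equals $8(n^4+1)$ for both surfaces. Moreover, as $n\geq6$,
\begin{equation}\label{eq:gap}
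c_1^2(Y_i)-3c_1^2(Z_i)=2n^3(n-4)-8n+20>0\ .
\end{equation}
In particular $k=c_1^2(Y_i)-c_1^2(Z_i)$ is positive. Let
$X_i=Y_i\#k\blowup$ be the blowup of $Y_i$ at $k$ distinct points. It
is simply connected. Each blowup lowers both $c_1^2$ and $\sigma$ by
one, so $X_i$ has the same invariants~\eqref{eq:Z} as $Z_i$. Hence both
manifolds have
\[
e=10n^4+16\ ,\qquad b_2^+=2n^4+1\ ,\qquad b_2^-=8n^4+13\ .
\]

Their common signature is $4$ modulo $8$, because $n$ is even. An even
unimodular form has signature divisible by $8$, and an odd indefinite
one is determined by its rank and signature~\cite[Chapter II]{MH}. The
intersection forms of $X_i$ and $Z_i$ are therefore isomorphic. By
Freedman's theorem~\cite{F}, simply connected closed smooth
$4$--manifolds with isomorphic intersection forms are homeomorphic.
This proves 1).

Property 2) holds because $e(X_i)$ is strictly increasing in $i$. Next,
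$b_2^+(Y_i)=b_2^+(X_i)>1$, and~\eqref{eq:gap} says that
$c_1^2(Y_i)>3c_1^2(X_i)$. By Theorem~\ref{t:obstruction} there is no
Einstein metric on $X_i$, which completes the proof of 3). Finally, 4)
is the inequality $10n^4+16>9n^4+18$.
\end{proof}

\begin{rem}
The reason for the choice of $Y_i$ is as follows. General divisors in
the classes $nu$ and $nv$ meet in a product of two curves. This has
signature zero, so $c_1^2=8\chi$, well above the required $6\chi$, but
it is not simply connected. Passing to $nu+v$ and $u+nv$ makes both
divisors very ample, which kills the fundamental group. The cost is a
signature of order $n^3$, negligible against $\chi=n^4+1$.
\end{rem}

The $Z_i$ are Horikawa surfaces~\cite{H}, namely double covers of
$\C P^1\times\C P^1$ branched in curves of bidegree $(6,2m)$. Writing
them as hypersurfaces lets one proposition serve for both families.
Horikawa surfaces were first used for this problem in~\cite{K}. Double
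covers of this type appear in~\cite{L98}, where, as here, $Y$ is chosen
first and $Z$ is fitted to it. It is also well known that elementary
constructions give simply connected surfaces with $c_1^2>6\chi$, for
instance the branched covers of Catanese~\cite{C} and
Salvetti~\cite{S}. LeBrun and Li~\cite{LL} have recently used
intersections of cubics in this range, with a computation like that of
Proposition~\ref{p:ci}, to study the sign of the Einstein constant. The
contribution of this note is the explicit matching of~\eqref{eq:Y}
with~\eqref{eq:Z}, which takes the place of Persson's theorem in
Kotschick's proof and of the Weyl curvature estimates in LeBrun's.

Those tools remain useful for questions that go beyond
Theorem~\ref{t:main}. Persson's theorem gives a denser set of
homeomorphism types, and the Weyl curvature estimates give much smaller
ones. Our first pair is homeomorphic to $2593\,\C P^2\#10381\,\blowup$,
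whereas~\cite{L00} has a pair homeomorphic to $11\,\C P^2\#53\,\blowup$.

\end{document}
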